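# The Borel complexity of the isomorphism problem for multiplier algebras of varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a variety in the unit ball $\mathbb B_d$, and let $\mathcal M_V$ be the multiplier algebra of the Drury–Arveson space restricted to $V$. How hard is it to classify these algebras up to isomorphism?

Hartz and Lupini showed that for $d=\infty$ countable structures do not suffice as invariants. We prove that for every $d\ge2$, every analytic equivalence relation is Borel reducible to isomorphism of these algebras. For irreducible varieties and $2\le d<\infty$ we show that the complexity is exactly that of a complete $K_\sigma$ equivalence relation. This complexity is already attained by smooth discs in $\mathbb B_2$ with a single self-crossing on the boundary.

## 1. Introduction

### 1.1. The classification problem

Our aim is to measure the difficulty of classifying multiplier algebras of varieties. We first fix the objects and the notions of isomorphism.

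For $1\le d\le\infty$, the Drury–Arveson space $H^2_d$ is the Hilbert space on $\mathbb B_d$ with kernel $\kappa(z,w)=(1-\langle z,w\rangle)^{-1}$. For $X\subset\mathbb B_d$ put $\mathcal H_X=H^2_d|_X$ and $\mathcal M_X=\operatorname{Mult}(\mathcal H_X)$. By the Pick property, every element of $\mathcal M_X$ extends to a multiplier of $H^2_d$ of the same norm [AM]. A *variety* is a common zero set of multipliers. *Irreducible* means irreducible as an analytic set.

For kernels, $k\le k'$ means that $k'-k$ is positive semidefinite, and $k\approx k'$ means that $C^{-1}k\le k'\le Ck$ for some $C$.

**Definition 1.** The *distortion* of a bijection $F:X\to Y$ is the least $K\le\infty$ such that
$$K^{-1}\|\varphi\|_{\mathcal M_Y}\le\|\varphi\circ F\|_{\mathcal M_X}\le K\|\varphi\|_{\mathcal M_Y}$$
for all functions $\varphi$, where non-multipliers have infinite norm. We write $X\cong Y$ if $\mathcal M_X$ and $\mathcal M_Y$ are algebraically isomorphic, and $X\cong^*Y$ if there is a bijection of finite distortion. We call $X$ and $Y$ *similar* if $\kappa(Fz,Fw)\approx h(z)\overline{h(w)}\kappa(z,w)$ for a bijection $F$ and a zero-free function $h$.

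Similarity implies $\cong^*$, which implies $\cong$. For varieties, $\cong^*$ is weak-$*$ isomorphism of the algebras [DRS]. Algebraic isomorphisms are bounded, by semisimplicity. By the Pick property, the distortion of $F$ is the supremum of the distortions of its finite restrictions.

The pseudohyperbolic distance is
$$\rho(z,w)=\Big(1-\frac{|\kappa(z,w)|^2}{\kappa(z,z)\kappa(w,w)}\Big)^{1/2}=\max\{|\varphi(z)|:\|\varphi\|\le1,\ \varphi(w)=0\}.$$
Hence, as in [DHS], a bijection of distortion $K$ satisfies
$$K^{-1}\rho(z,w)\le\rho(Fz,Fw)\le K\rho(z,w).\tag{1}$$

The relevant earlier results are these.

- If $d<\infty$ and $V,W$ are irreducible, every isomorphism of their algebras is composition with a biholomorphism [DRS], [SS, Theorem 5.5]. So $\cong$ and $\cong^*$ agree on such varieties.
- Biholomorphic varieties can have non-isomorphic algebras [DHS]. Salomon and Shalit [SS] ask for the geometric relation that corresponds to $\cong$.
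- For $d=\infty$, the relation $\cong$ is not classifiable by countable structures. For $d<\infty$, *isometric* isomorphism has maximal complexity among essentially countable relations. Both results are due to Hartz and Lupini [HL].

The last work leaves the exact complexity of non-isometric isomorphism undetermined, and its obstruction for $\cong$ uses $d=\infty$.

### 1.2. Borel reducibility

Classes of closed subsets of $\mathbb B_d$ carry the Effros Borel structure, generated by the sets $\{V:V\cap U\ne\emptyset\}$ with $U$ open. An equivalence relation $E$ is *Borel reducible* to $E'$ if there is a Borel map $\theta$ with $x\,E\,y\iff\theta(x)\,E'\,\theta(y)$. A member of a class of relations is *complete* if every member of the class reduces to it.

Put $\Omega=\prod_{n\ge1}[-n,n]$, and let $E_{K_\sigma}$ be the relation $\|x-y\|_\infty<\infty$ on $\Omega$.

**Theorem A.**

1. [Ro] $E_{K_\sigma}$ is a complete $K_\sigma$ equivalence relation.
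2. [KL] Some $K_\sigma$ equivalence relation is not Borel reducible to the orbit relation of any Borel action of a Polish group.
3. [FLR] Bi-Lipschitz equivalence of nonzero separable Banach spaces is a complete analytic equivalence relation.
4. [Ro] There is an analytic ideal $\mathcal J$ of subsets of $\mathbb N$ such that $A\triangle B\in\mathcal J$ is a complete analytic equivalence relation.

We may assume that $\mathcal J$ contains all finite sets. Indeed, replace it by the ideal of those $A\subset\mathbb N^2$ for which the indices of the infinite columns form a set in $\mathcal J$, and use the reduction $A\mapsto A\times\mathbb N$.

The relation $\cong^*$ on nonempty closed sets is analytic. By (1) and the completeness of $\rho$, it holds exactly when there are dense sequences $(v_n)$, $(w_n)$ such that $v_n\mapsto w_n$ defines bijections of bounded distortion on all initial segments.

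### 1.3. Discs with one self-crossing

An *attached disc* is a variety $f(\mathbb D)\subset\mathbb B_d$, $d<\infty$, where $f$ is an injective holomorphic immersion which is $C^2$ on $\overline{\mathbb D}$ and maps $\mathbb T$ to the sphere. Let $\mathcal H_f$ and $\mathcal M_f$ be the space and the algebra pulled back to $\mathbb D$, and put $A_f(\xi)=\langle f(\xi),\xi f'(\xi)\rangle>0$ for $\xi\in\mathbb T$.

If $f$ is injective on $\overline{\mathbb D}$, then $\mathcal M_f=H^\infty$ [APV], [DHS]. Self-crossings were studied by Mironov.

**Theorem B** ([Mi, Theorems 1–3 and the proof of Theorem 2]). *For attached discs, every isomorphism $\mathcal M_g\to\mathcal M_f$ is composition with some $\mu\in\operatorname{Aut}(\mathbb D)$. The maps $f$ and $h=g\circ\mu$ identify the same pairs $\xi,\zeta\in\mathbb T$, and for each such pair $A_f(\xi)/A_f(\zeta)=A_h(\xi)/A_h(\zeta)$.*

Mironov's idea is to approach a crossing along both branches at matched speeds. The distance between the two points then tends to zero, and (1) preserves this. We use his ratio to determine $\mu$, and then record the *rate* at which the distance tends to zero. The rate is preserved up to a bounded factor, and it can be prescribed independently at infinitely many scales.

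**Theorem 1.** *There is a Borel family $(D_x)_{x\in\Omega}$ of attached discs in $\mathbb B_2$, each $C^\infty$ up to the boundary and with exactly one self-crossing, such that $D_x$ and $D_y$ are similar if $\|x-y\|_\infty<\infty$, and $D_x\not\cong D_y$ otherwise.*

**Theorem 2.** *For $d<\infty$, the relation $\cong^*$ on connected varieties is Borel reducible to $E_{K_\sigma}$.*

Together with Theorem A these give:

**Corollary 1.** *For $2\le d<\infty$, the relation $\cong$ on irreducible varieties is Borel bireducible with $E_{K_\sigma}$. Even for smooth discs with one self-crossing, it cannot be classified by the orbits of a Polish group action.*

### 1.4. Maximal complexity

Call a class of varieties *universal* if for every analytic equivalence relation $E$ there is a Borel map $x\mapsto V_x$ into the class such that $V_x,V_y$ are similar when $x\,E\,y$, and $V_x\not\cong V_y$ otherwise. Using the discs of Theorem 1 as labels on a graph, we obtain:

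**Theorem 3.** *The connected varieties in $\mathbb B_\infty$ which are countable unions of discs form a universal class.*

By Theorem 2, connected varieties cannot do this in finite dimension. Disconnected ones can.

**Theorem 4.** *The varieties in $\mathbb B_2$ which are sequences converging to a single boundary point form a universal class.*

**Corollary 2.** *For $2\le d\le\infty$, weak-$*$ isomorphism of the algebras $\mathcal M_V$ is a complete analytic equivalence relation. Every analytic equivalence relation also reduces to algebraic isomorphism. In particular, neither relation is Borel.*

Thus no Borel condition on pairs of varieties can answer the question in [SS]. We do not treat $d=1$, and for arbitrary varieties we prove the analytic upper bound only for $\cong^*$.

In Theorem 4 infinitely many discrete branches run into one boundary point, and (1) identifies them. Two further ideas enter. One is that Gram matrices in $H^2_2$ can be bounded below without being bounded above, as shown by Chalmoukis, Dayan and Hartz [CDH]. The other is absorption of direct summands, in the spirit of Pełczyński's decomposition method.

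### 1.5. Organization of the paper

Section 2 proves the results of Subsection 1.3, and Section 3 those of Subsection 1.4. The letters $c,C$ denote positive absolute constants, and $\asymp$ denotes comparability up to such constants.

## 2. Discs with one self-crossing

### 2.1. The discs and their kernels

Put $s_n=10^{-n^2}$ and $g_n(p)=s_np/(s_n+p)^2$. In the sector $|\arg p|\le3\pi/4$ we have $|g_n(p)|\le C\min(|p|/s_n,s_n/|p|)$, so
$$\sum_n|g_n(p)|\le C,\qquad\sum_n n|g_n(p)|\le C|p|^{-1/4}.\tag{2}$$
For a small $\eta>0$ and $x\in\Omega$ define
$$b(u)=b_x(u)=\eta\exp\Big(-(1-u)^{-1/2}+\sum_nx_ng_n(1-u)\Big).$$
By (2), $|b(1-p)|\le C\eta\exp(-c|p|^{-1/2})$ in the sector. Cauchy's estimates show that $b\in C^\infty(\overline{\mathbb D})$, with each $C^j$ norm $O(\eta)$ uniformly in $x$. The only zero of $b$ in $\overline{\mathbb D}$ is $1$.

Let $a$ be the outer function with $a(0)>0$ and $|a|^2=1-|b|^2$ on $\mathbb T$. It is smooth on $\overline{\mathbb D}$, where $|a|^2+|b|^2\le1$. Both $b$ and $a-1$ are $O(\eta)$ in the Banach algebra norm $\sum(1+|j|)|\hat h(j)|$. Set
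$$f_x(z)=\big(z^2a(z^2),\ z\,b(z^2)\big),\qquad D_x=f_x(\mathbb D).$$
Then $\|f_x(z)\|\le|z|$, with equality on $\mathbb T$. The map $u\mapsto ua(u)$ has derivative $1+O(\eta)$, so it is injective on $\overline{\mathbb D}$. Hence $f_x$ is an immersion whose only identification is $f_x(1)=f_x(-1)$. The family is Borel because $f_x(z)$ is continuous in $x$.

Write $k_x(z,w)=\kappa(f_x(z),f_x(w))$. Below, $u=z^2$, $v=w^2$, $T=1-u\bar v$ and $S=1/T$.

**Lemma 1.** *For small $\eta$ there are positive kernels $N_x(u,v)$ with $k_x\approx S+z\bar w\,N_xS$. If $\|x-y\|_\infty\le M$, then $k_x\approx k_y$ with a constant depending only on $M$ and $\eta$.*

*Proof.* Let $\mathcal A$ consist of the functions $\Theta(u,v)=\langle U(u),U'(v)\rangle$, where $U,U'$ are bounded holomorphic maps from $\mathbb D$ to a Hilbert space. Give it the norm $\inf\|U\|_\infty\|U'\|_\infty$. Direct sums and tensor products show that $\mathcal A$ is a Banach algebra.

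For Hermitian $\Theta$ we have $\pm2\Theta\le\langle U(u),U(v)\rangle+\langle U'(u),U'(v)\rangle$. Also $\langle U(u),U(v)\rangle S\le\|U\|_\infty^2S$, since the norm of a row multiplier of $H^2$ is its supremum norm. Thus $\pm\Theta S\le\|\Theta\|S$. By the Schur product theorem,
$$\Theta\text{ Hermitian},\quad\|\Theta-1\|\le\tfrac34,\quad N\ge0\quad\Longrightarrow\quad\tfrac14NS\le\Theta NS\le2NS.\tag{3}$$
For functions of $(u,v)$, the symbol $O(\eta)$ will refer to the norm of $\mathcal A$.

Put $\alpha=a(u)\overline{a(v)}$ and $\beta=b(u)\overline{b(v)}$, and expand $1-\alpha-\beta=\sum c_{jl}u^j\bar v^l$. This vanishes for $u=v\in\mathbb T$, so the coefficients sum to zero along each diagonal. With $m=\min(j,l)$ we get
$$1-\alpha-\beta=\sum c_{jl}u^{j-m}\bar v^{\,l-m}\big((u\bar v)^m-1\big)=T\Gamma,\qquad\|\Gamma\|\le\sum m|c_{jl}|=O(\eta).$$
Let $P=\alpha+\Gamma=1+O(\eta)$. Then $1/k_x=TP+(1-z\bar w)\beta$. Multiplying by $TP+(1+z\bar w)\beta$ gives
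$$k_x=\frac{TP+\beta}{\Delta}S+z\bar w\,\frac\beta\Delta S,\qquad\Delta=TP^2+(2P+\beta)\beta.\tag{4}$$

We compare $\Delta$ with
$$L=1-u\bar v\alpha^2=T\big(\alpha^2+(1+\alpha)\Gamma\big)+(1+\alpha)\beta.\tag{5}$$
The kernel $N=N_x=\beta/L$ equals $\langle U(u),U(v)\rangle$ for $U=(b\,(ua^2)^j)_{j\ge0}$. So it is positive, and
$$\|N\|\le\sup_{\mathbb D}\frac{|b|^2}{1-|a|^4}\le\sup_{\mathbb D}\frac1{1+|a|^2}=\tfrac12+O(\eta).$$
Dividing (5) by $L$ shows that $T/L=1-2N+O(\eta)$. It follows that
$$\frac\Delta L=1+O(\eta),\qquad\frac{TP+\beta}\Delta=1-N+O(\eta),\qquad\frac\beta\Delta=(1+O(\eta))N.$$
The first assertion now follows from (3) and (4).

If $\|x-y\|_\infty\le\eta$, then $\beta_y=(1+O(\eta))\beta_x$ by (2). Dividing (5) for $y$ by $L_x$ gives $L_y/L_x=1+O(\eta)$. Hence $N_y=(1+O(\eta))N_x$, and $k_x\approx k_y$ with an absolute constant, by (3). In general, divide the segment from $x$ to $y$ into steps of length at most $\eta$. ∎

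We fix such an $\eta$ from now on.

**Lemma 2.** *$D_x$ is a variety.*

*Proof.* Let $\lambda$ belong to the smallest variety containing $D_x$. Every function in $H^2_2$ vanishing on $D_x$ vanishes at $\lambda$ [DRS, Section 2]. So evaluation at $\lambda$ defines a bounded functional $\chi$ on $\mathcal H_{f_x}$ which is unital and multiplicative on $\mathcal M_{f_x}$.

By Lemma 1, $z^2$ is a multiplier, and $h\mapsto h(z^2)$ embeds $H^2$ boundedly in $\mathcal H_{f_x}$. Hence $u_0=\chi(z^2)$ lies in $\mathbb D$, and $\chi(h(z^2))=h(u_0)$ for $h\in H^2$. In particular $\lambda_1=u_0a(u_0)$ and $\lambda_2^2=u_0b(u_0)^2$. Thus $\lambda=f_x(z_0)$ for a square root $z_0$ of $u_0$. ∎

### 2.2. Proof of Theorem 1

**Theorem 1 (restated).** *$D_x$ and $D_y$ are similar if $\|x-y\|_\infty<\infty$, and $D_x\not\cong D_y$ otherwise.*

*Proof.* The first assertion is in Lemma 1. For the second, suppose that an isomorphism and its inverse have norms at most $K$. We show that
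$$\|x-y\|_\infty\le4\log K+C.\tag{6}$$
The vector $f_x(-z)$ is the image of $f_x(z)$ under a fixed unitary, so $A_{f_x}(1)=A_{f_x}(-1)$, and likewise for $y$. Also $A_{g\circ\mu}=|\mu'|\,A_g\circ\mu$. By Theorem B, the automorphism $\mu$ implementing the isomorphism preserves $\{1,-1\}$ and satisfies $|\mu'(1)|=|\mu'(-1)|$. Hence $\mu(z)=\pm z$.

For $0<r<1$ write $f_x(\pm r)=(p,\pm q)$. We have $|q|^2\le1-|p|^2$, and $1-|p|^2$ is the value of $TP+\beta$ at $u=v=r^2$, which is comparable to $1-r^2$. Therefore
$$\rho(f_x(r),f_x(-r))=\frac{2|q|\sqrt{1-|p|^2}}{1-|p|^2+|q|^2}\asymp\frac{r\,|b_x(r^2)|}{\sqrt{1-r^2}}.$$
Applying (1) with $r^2=1-s_n$, we obtain
$$\Big|\sum_m(x_m-y_m)g_m(s_n)\Big|\le\log K+C.$$
Here $g_n(s_n)=1/4$, and the other terms total at most $\sum_m2m\,10^{-m-n}\le1$. This proves (6). ∎

### 2.3. Proof of Theorem 2

**Theorem 2 (restated).** *For $d<\infty$, the relation $\cong^*$ on connected varieties reduces to $E_{K_\sigma}$.*

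*Proof.* We use compactness, as Rosendal [Ro] does for compact metric spaces. Let $B_n$ be the closed ball of radius $n$ about $0$ in the hyperbolic metric $\tanh^{-1}\rho$. Let $Z$ be the space of increasing sequences of nonempty compact sets $K_n\subset B_n$. It is compact and metrizable under coordinatewise Hausdorff convergence.

Say that $(K_n)\,\mathcal R_m\,(K'_n)$ if there is a bijection $F:\bigcup K_n\to\bigcup K'_n$ of distortion at most $m$ such that $F(K_n)\subset K'_{mn}$ and $F^{-1}(K'_n)\subset K_{mn}$ for all $n$. Then $\mathcal R=\bigcup_m\mathcal R_m$ is an equivalence relation.

Each $\mathcal R_m$ is closed. Indeed, take a convergent sequence of related pairs, with bijections $F_j$. After passing to a subsequence, the compact sets $\operatorname{graph}F_j\cap(K_n^j\times K_n'^{\,j})$ converge for each $n\ge m$. By (1) and the inclusions, the union of the limits is the graph of a bijection $F$ satisfying the same inclusions. The multiplier norm on finitely many distinct points depends continuously on the points, so $F$ has distortion at most $m$. Thus $\mathcal R$ is $K_\sigma$.

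Given a connected variety $V$, choose a point of it in a Borel way and move that point to $0$ by the standard involution of the ball. Let $V_n$ be the set of endpoints of paths in $V$ which start at $0$ and have hyperbolic length at most $n$. It is compact by the Arzelà–Ascoli theorem. A connected analytic set is connected by rectifiable paths, so $\bigcup V_n=V$.

For closed $Y\subset B_n$, the set $V_n$ meets $Y$ exactly when
$$\inf_\gamma\max_s\operatorname{dist}(\gamma(s),V)=0,$$
where $\gamma$ runs over the compact set of $n$-Lipschitz paths on $[0,1]$ from $0$ to $Y$. Countably many $\gamma$ and $s$ suffice, so $V\mapsto(V_n)$ is Borel.

The metrics $\rho$ and $\tanh^{-1}\rho$ define the same lengths. If $F:V\to W$ has distortion at most $K\in\mathbb N$ and $F(0)\in W_l$, then (1) gives $F(V_n)\subset W_{l+Kn}$, and similarly for $F^{-1}$. Hence $V\cong^*W$ if and only if $(V_n)\,\mathcal R\,(W_n)$. Theorem A(1) finishes the proof. ∎

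## 3. Maximal complexity

### 3.1. Proof of Theorem 3

**Theorem 3 (restated).** *The connected varieties in $\mathbb B_\infty$ which are countable unions of discs form a universal class.*

*Proof.* Let $e=\{i,j\}$ range over the two-element subsets of $\mathbb N$. Call two real weights $\omega(e)$, $\omega'(e)$ equivalent if $\sup_e|\omega(e)-\omega'(\pi e)|<\infty$ for some permutation $\pi$ of $\mathbb N$.

*This relation is complete analytic.* In a nonzero separable Banach space choose, in a Borel way, a dense sequence of distinct points $q_i$, and put $\omega(\{i,j\})=\log\|q_i-q_j\|$. By Theorem A(3), it suffices to know that any two countable dense subsets of the space are bi-Lipschitz equivalent. Match them by a back-and-forth construction, keeping a global homeomorphism $\mathrm{id}+h$ with $\operatorname{Lip}h<1/2$ that extends the finite matching. To match the next point of either set, add to $h$ a suitable small vector times the distance to the current domain of the matching. At the first step add a constant.

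*The varieties.* Let $X$ be the subset of the ball of $\ell^2$ defined by
$$z_iz_jz_l=0,\qquad z_iz_j(z_i+z_j-\tfrac12)=0\qquad(i,j,l\text{ distinct}).$$
It consists of the coordinate axes and the affine discs $\ell_e$ through $\mathbf e_i/2$ and $\mathbf e_j/2$. Put $p_e=(\mathbf e_i+\mathbf e_j)/4\in\ell_e$. Embed $\mathbb R$ isometrically in $\Omega$ by $x(t)_n=\max(-n,\min(n,t))$. In the ball of $\ell^2\oplus\bigoplus_e\mathbb C^2$ define
$$V_\omega=X\cup\bigcup_eC_e,\qquad C_e=p_e+\sqrt{7/8}\;D_{x(\omega(e))},$$
where the disc is placed in the summand indexed by $e$. This set is connected and depends on $\omega$ in a Borel way.

It is a variety. To the equations of $X$ add $\zeta\cdot(z_l-(p_e)_l)=0$ and $\zeta\Psi=0$, where $\zeta$ is a coordinate of the summand $e$ and $\Psi$ is a multiplier vanishing on $C_e$. By Lemma 2 and the Pick property, these equations cut out $V_\omega$.

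The kernel on $V_\omega$ is the pullback of $\kappa|_X$ under the projection to $\ell^2$, plus the direct sum of the kernels $\frac87(k_{x(\omega(e))}-1)$ on the discs $C_e$. Now $k_x-1$ is the kernel of the functions vanishing at $0$, so $k_x\approx k_y$ implies $k_x-1\approx k_y-1$ with the same constant. By Lemma 1, equivalent weights give similar varieties.

*Recovering the weights.* Call the $\ell_e$ and the $C_e$ *pieces*, and let $J_Y$ be the ideal of multipliers vanishing on a piece $Y$.

A multiplier vanishing on all pieces is zero. Indeed, for $t$ near $1/2$ the kernel functions at $t\mathbf e_i+(\frac12-t)\mathbf e_j$ converge weakly, as $j\to\infty$, to the kernel function at $t\mathbf e_i$. So the multiplier also vanishes on the axes.

Each piece $Y$ carries a nonzero multiplier $\varphi_Y$ vanishing on all the others: take $z_iz_j(z_i-z_j)$ for $\ell_e$, and a coordinate $\zeta$ for $C_e$. The annihilator of a multiplier $\varphi$ is $\bigcap\{J_Y:\varphi|_Y\ne0\}$. Since $\varphi_Y\varphi_{Y'}=0$ for $Y\ne Y'$, the prime ideals which are annihilators of elements are exactly the $J_Y$.

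Moreover, $J_Y+J_{Y'}$ is the whole algebra exactly when $Y\cap Y'=\emptyset$. For disjoint pieces, some $z_i+z_j$ or $z_iz_j$ is a nonzero constant on one and zero on the other.

An isomorphism $\mathcal M_{V_\omega}\to\mathcal M_{V_{\omega'}}$ therefore permutes the pieces and preserves their intersection pattern. The disc $C_e$ meets only $\ell_e$, and $\ell_e$ meets $\ell_{e'}$ exactly when $e\cap e'\ne\emptyset$. The maximal infinite families of pairwise intersecting pairs are the families $\{e:i\in e\}$. So there is a permutation $\pi$ of $\mathbb N$ such that $C_e$ corresponds to $C'_{\pi e}$.

Passing to quotients gives isomorphisms $\mathcal M_{C_e}\to\mathcal M_{C'_{\pi e}}$ which, together with their inverses, are bounded uniformly in $e$. By (6), the weights are equivalent. ∎

### 3.2. Curves on a horosphere

Give $\mathbb R^3$ the Heisenberg product
$$(x,y,t)(x',y',t')=(x+x',\,y+y',\,t+t'+yx').$$
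For $g=(x,y,t)$ put $w_g=x+iy$ and $\psi(g)=x^2+y^2+2ixy-4it$. Then
$$\psi(h^{-1}g)=\psi(g)+\overline{\psi(h)}-2w_g\overline{w_h}.\tag{7}$$
The Korányi metric $\delta(g,h)=|\psi(h^{-1}g)|^{1/2}$ is left invariant, and the dilation $(x,y,t)\mapsto(Rx,Ry,R^2t)$ multiplies it by $R$. A curve is *horizontal* if $dt=y\,dx$. Its length is then the length of its projection to the $(x,y)$-plane.

By (7), $e^{-r\psi(h^{-1}g)}$ is a positive kernel for $r>0$. Integrating in $r$ shows that the kernels
$$G_\lambda(g,h)=\frac1{\lambda+\psi(h^{-1}g)}\qquad(\lambda\ge1)$$
satisfy $0\le G_\lambda\le G_1$. Also $|G_\lambda|\asymp(\lambda+\delta^2)^{-1}$.

We embed the group in $\mathbb B_2$ by $\iota(g)=(\psi(g),\sqrt2\,w_g)/(1+\psi(g))$. By (7),
$$\kappa(\iota g,\iota h)=(1+\psi(g))\,\overline{(1+\psi(h))}\,G_1(g,h).$$
So we may work with $G_1$ in place of $\kappa$, and $\rho^2=1-|G_1|^2$. Note that $\iota(g)\to(1,0)$ as $g\to\infty$.

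Let $\mathcal G$ be the graph whose edges are the horizontal segments from $g\in\mathbb Z^3$ to $g(1,0,0)$ and to $g(0,1,0)$. By periodicity, disjoint edges are at distance at least $c$. Moreover,
$$\delta\big(\mathcal G,(0,0,\sigma)\mathcal G\big)\ge\sqrt\sigma\qquad(0\le\sigma\le\tfrac12).\tag{8}$$
To see this, take points $g,h$ of the two graphs with $\delta(g,h)<1$. Checking the two types of edge shows that the last coordinate of $g^{-1}h$ or of $h^{-1}g$ is $\pm\sigma$ modulo $1$. That coordinate has modulus at most $\delta(g,h)^2$.

For even $R\ge4$ define a path in $\mathcal G$ as follows. Go from $(0,0,0)$ to $(0,2,0)$. For $t=0,2,\dots,R^2-2$ follow the segments
$$\begin{aligned}(0,2,t)&\to(0,R,t)\to(1,R,t+R)\to(1,R-1,t+R)\to(0,R-1,t+1)\\&\to(0,1,t+1)\to(-1,1,t)\to(-1,2,t)\to(0,2,t+2).\end{aligned}$$
Finish with $(0,2,R^2)\to(0,-R,R^2)\to(R,-R,0)\to(R,0,0)$.

This path is simple and meets the $x$-axis only at its ends. It has length $\asymp R^3$ and diameter at most $CR$. Apart from its last two sides, it stays within bounded distance of the plane $x=0$, on which $\delta^2\asymp|\Delta y|^2+|\Delta t|$. So its length in any ball of radius $r$ is at most $C(r+r^3)$. Let $Q_R$ be its dilation by $R$.

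Now let sets $H_n\subset\{1,\dots,n\}$ be given. We choose large even integers $r_1,\tau_1,R_1,X_1,r_2,\tau_2,\dots$ in this order, each sufficiently large in terms of the earlier ones. The curve $\gamma_i$ is built from the $x$-axis in three steps.

1. For every $n$ with $i\in H_n$, replace the segment $[X_n,X_n+R_n^2]$ by $(X_n,0,0)Q_{R_n}$.
2. Translate the resulting polygon by $(0,0,\tau_i)$.
3. Round each corner at scale $r_i$.

For the last step, fix for each type of right-angle corner a smooth horizontal curve which has a simple plane projection and differs from the corner only inside the unit ball. Such a curve is obtained by rounding the projection without changing $\int y\,dx$. We insert left translates of its dilation by $r_i$.

Parametrize $\gamma_i$ by length. Its $n$th *coil* is the inserted copy of $Q_{R_n}$, with all its rounded corners, including those at its ends. The *potential* of an arc at $g$ is the integral of $(1+\delta(g,\cdot)^2)^{-1}$ over the arc.

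**Lemma 3.** *If the parameters grow fast enough, the following hold.*

(a) *The projection of $\gamma_i$ has curvature at most $C/r_i$, and $\delta(\gamma_i(s),\gamma_i(s'))\ge c\min(|s-s'|,r_i)$.*

(b) *The potential of $\gamma_i$ is at most $C$ everywhere. Its $n$th coil has length $\asymp R_n^4$, lies within $CR_n^2$ of $(X_n,0,0)$, and has potential at most $1/X_n$ outside the slab $|x-X_n|\le X_n/2$.*

(c) *The curve $\gamma_i$ is at distance at least $c\sqrt{\tau_i}$ from the origin and from every $\gamma_j$ with $j<i$.*

*Proof.* Non-adjacent sides of the polygon are at distance at least $cR_i$, which is much larger than $r_i$. Each model corner is a bi-Lipschitz image of a line. This gives (a).

The $n$th coil has length at most $C(r+r^3/R_n^2)$ in any ball of radius $r$. For $r\ge r_i$ this follows from the bound for $Q_{R_n}$, and for smaller $r$ from (a). Summing over dyadic radii up to $R_n^2$, and using the total length beyond that, bounds its potential by $C$. Outside the slab its potential is at most $CR_n^4/X_n^2\le1/X_n$. The slabs are disjoint and a line has bounded potential, so (b) follows.

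For (c) we may ignore the rounding, since $\sqrt{\tau_i}$ is much larger than $r_i$. The statement about the origin is clear. It also handles the coils of $\gamma_j$ with index $n<i$, whose points are much closer to the origin than $\sqrt{\tau_i}$. The two translated axes and the coils with a common index $n\ge i$ are separated by (8), dilated by $R_n$. Coils with different indices lie in slabs that are far apart. ∎

### 3.3. Gram matrices

Let numbers $0<\varepsilon_i\le1$ be given in advance. Put
$$\Lambda_i=\{\gamma_i(m\varepsilon_i):m\in\mathbb Z\},\qquad\Lambda=\bigcup_i\Lambda_i.$$
We write $G[a]$ for the quadratic form of a kernel $G$ at a coefficient vector $a$, and $a_i$ for the restriction of $a$ to $\Lambda_i$, indexed by $\mathbb Z$. By Lemma 3(b),
$$\sum_{h\in\Lambda_i}(1+\delta(g,h)^2)^{-1}\le C/\varepsilon_i\quad\text{for every }g.\tag{9}$$

If $\gamma_i$ were a straight line, the form of $G_1$ on $\Lambda_i$ would be
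$$q_i[a]=\sum_{m,m'}\frac{\overline{a_m}\,a_{m'}}{1+\varepsilon_i^2(m-m')^2}.$$
Its Fourier symbol is $\frac\pi{\varepsilon_i}\sum_{l\in\mathbb Z}e^{-|\theta+2\pi l|/\varepsilon_i}$. In particular $q_i[a]\ge\nu_i\|a\|_2^2$, where $\nu_i>0$ depends only on $\varepsilon_i$.

**Lemma 4.** *The parameters can be chosen so that the following hold, for finitely supported $a$.*

(i) *$G_1[a]\ge\frac18\sum_iq_i[a_i]$.*

(ii) *If $|I\cap H_n|\le1$ for all $n$ and $a$ is supported on $\bigcup_{i\in I}\Lambda_i$, then $G_1[a]\le C\sum_iq_i[a_i]$.*

(iii) *If all the functions $\sum_{i\in H_n}\pm1_{\Lambda_i}$ have multiplier norm at most $K$ on $\bigcup_{i\in H_n}\Lambda_i$, then $|H_n|\le CK^2$.*

(iv) *$\iota(\Lambda)$ is a sequence converging to $(1,0)$, and each of its subsets is a variety.*

*Proof.* We first estimate the diagonal blocks. Fix $i$ and write $\varepsilon=\varepsilon_i$. By (9) and Schur's test, the matrices $G_\lambda$ on $\Lambda_i$ have norm at most $C/\varepsilon$.

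Split $a=a'+a''$, where $a'$ is the Fourier projection of $a$ to $|\theta|\le\varepsilon$. The symbol of $q_i$ is at least $1/\varepsilon$ there, so $G_\lambda[a']\le Cq_i[a]$. The other part has the form $a''_m=b_m-b_{m-1}$ with $\|b\|_2\le C\|a\|_2/\varepsilon$.

By (7) and left invariance, moving $h$ a distance at most $1$ changes $\psi(h^{-1}g)$ by at most $C(1+\delta(g,h))$. It therefore changes $G_\lambda(g,h)$ by at most $C\lambda^{-1/2}(1+\delta(g,h)^2)^{-1}$. Summation by parts and Schur's test give
$$G_\lambda[a'']\le C\lambda^{-1/2}\varepsilon^{-2}\|a\|_2^2.$$
Thus there is $\lambda_i$, depending only on $\varepsilon_i$, such that $G_{\lambda_i}\le Cq_i$ on $\Lambda_i$.

Next, $|G_1-G_\lambda|\le C\lambda(1+\delta^2)^{-2}$. For fixed $\lambda$, the matrix of $G_1-G_\lambda$ on $\Lambda_i$ converges in norm to its straight-line version as $r_i\to\infty$, uniformly in the later parameters. Indeed, the entries with $\varepsilon|m-m'|\le M$ converge uniformly, by the curvature bound. When $r_i\ge M$, the remaining entries have row sums at most $C\lambda/(\varepsilon M^2)$, by Lemma 3(a) and (9).

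The Fourier transform of $(\lambda+s^2)^{-1}$ is $\pi\lambda^{-1/2}e^{-\sqrt\lambda|\xi|}$. So on a straight line $0\le G_\lambda\le\lambda^{-1/2}G_1$. We can therefore choose $r_i$ so that $G_1-G_4\ge q_i/4$ and $G_1-G_{\lambda_i}\le2q_i$ on $\Lambda_i$. Altogether,
$$\tfrac14q_i\le G_1-G_4\le G_1\le Cq_i\quad\text{on }\Lambda_i.\tag{10}$$

Now let $j<i$. By Lemma 3(c) and (9), the block of $G_1-G_4$ on $\Lambda_i\times\Lambda_j$ has norm at most $C\tau_i^{-1}(\varepsilon_i\varepsilon_j)^{-1/2}$.

If no $H_n$ contains both $i$ and $j$, the block of $G_1$ itself has norm at most $C\tau_i^{-1/4}(\varepsilon_i\varepsilon_j)^{-1/2}$. To see this, divide each curve into its straight part and its coils. In each of the four sub-blocks the row and column sums obey (9), and one of the two gains a factor $\tau_i^{-1/2}$. This is because a subset of a line at distance $D$ has potential at most $C/D$, while the coils of $\gamma_i$ have potential at most $\sum_{n\ge i}1/X_n$ on the coils of $\gamma_j$. Schur's test gives the stated bound.

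Choose $\tau_i$ so that both block bounds are at most $2^{-i-j-3}\sqrt{\nu_i\nu_j}$ for all $j<i$. The off-diagonal blocks in question then contribute at most $\frac18\sum q_i[a_i]$ in absolute value. With (10) and $G_1\ge G_1-G_4$, this proves (i) and (ii).

For (iii), put $R=R_n$. For $i\in H_n$ let $a_i$ equal $\varepsilon_i$ at the points of $\Lambda_i$ on the $n$th coil, and $0$ elsewhere. Its coefficients have sum $\asymp R^4$, and $G_1[a_i]\le CR^4$ by (9). All these coils lie in a set of diameter at most $CR^2$. For a suitable $\lambda\asymp R^4$ we have $\operatorname{Re}G_\lambda\ge1/(2\lambda)$ on that set. Averaging over signs, we get
$$c|H_n|^2R^4\le G_\lambda\Big[\sum a_i\Big]\le G_1\Big[\sum a_i\Big]\le K^2\,\mathbb E\,G_1\Big[\sum\pm a_i\Big]\le CK^2|H_n|R^4.$$

Finally, for large $\tau_i$, Lemma 3(c) and (9) give
$$\sum_{g\in\Lambda}(1-\|\iota g\|^2)=\sum_{g\in\Lambda}|G_1(g,0)|^2\le\sum_i\frac C{\tau_i\varepsilon_i}<\infty.$$
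In particular $\Lambda$ is locally finite. We now use the product argument of Shapiro and Shields [ShS]. If $Y\subset\iota(\Lambda)$ and $z\notin Y$, then $\prod_{w\in Y}\rho(z,w)>0$. Choose contractive multipliers $\varphi_w$ with $\varphi_w(w)=0$ and $\varphi_w(z)=\rho(z,w)$. A weak-$*$ cluster point of their partial products vanishes on $Y$ but not at $z$. This proves (iv). ∎

### 3.4. Proof of Theorem 4

**Theorem 4 (restated).** *The varieties in $\mathbb B_2$ which are sequences converging to a single boundary point form a universal class.*

*Proof.* Let $\mathcal J$ be the ideal of Theorem A(4), containing the finite sets. The sequences in $\mathbb N^{\mathbb N}$ whose range belongs to $\mathcal J$ form an analytic set. It is therefore the projection of the set of infinite branches of a tree on $\mathbb N\times\mathbb N$. Let $\mathcal T$ be the set of nonempty nodes, and colour each node by the last entry of its first coordinate. Then:

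- the colours on any chain in $\mathcal T$ form a set in $\mathcal J$;
- for every nonempty $J\in\mathcal J$, some branch carries each colour in $J$ infinitely often.

Add one *free* index of each colour. Enumerate the nodes and the free indices together by $\mathbb N$, and put $\varepsilon_i=1/m!$ if $i$ has colour $m$. Choose antichains $H_n\subset\mathcal T\cap\{1,\dots,n\}$, possibly empty, so that every finite antichain occurs. Construct the sets $\Lambda_i$ by Lemma 4, and identify them with their images under $\iota$.

For $A\subset\mathbb N$, let $V_A$ be the union of the $\Lambda_i$ over all $i\in\mathcal T$ and all free $i$ with colour in $A$. This is a variety of the required kind, and $A\mapsto V_A$ is Borel.

*Suppose that $A\triangle B\in\mathcal J$ and $A\ne B$.* Choose a branch $\mathcal B$ carrying each colour in $A\triangle B$ infinitely often. Let $I_A$ consist of $\mathcal B$ and the free indices with colour in $A$. It meets each $H_n$ at most once.

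By Lemma 4(i) and (ii), restriction of coefficient vectors to the indices in $I_A$ is bounded for the form $G_1$. Hence, on $V_A$,
$$G_1[a]\asymp G_1\Big[\sum_{i\in\mathcal T\setminus\mathcal B}a_i\Big]+\sum_{i\in I_A}q_i[a_i].$$
The same holds for $B$. There is a colour-preserving bijection $I_A\to I_B$, and $q_i$ depends only on the colour of $i$. Move the sets $\Lambda_i$ with $i\in I_A$ by this bijection, keeping the parameter $m\in\mathbb Z$, and fix the others. This shows that $V_A$ and $V_B$ are similar.

*Suppose that $V_A\cong V_B$.* By Lemma 4(iv), the indicators of points are multipliers, so they are the minimal idempotents. The isomorphism permutes them. It is therefore composition with a bijection $F:V_A\to V_B$ of finite distortion.

By Lemma 3, consecutive points of $\Lambda_i$ have $\rho$-distance $\asymp\varepsilon_i$, and distinct points of $\Lambda_i$ have distance at least $c\varepsilon_i$. Points in different sets $\Lambda_i$ have distance at least $1/2$. By (1), $F$ preserves the distance to the nearest neighbour up to a bounded factor. Since the ratios of consecutive factorials tend to infinity, $F$ and $F^{-1}$ preserve all sufficiently large colours. For large colours they also send consecutive points into one and the same $\Lambda_j$. So there is $m_0$ such that $F$ maps each $\Lambda_i\subset V_A$ of colour at least $m_0$ onto some $\Lambda_j$ of the same colour.

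Consider the free indices with colour in $(A\setminus B)\cap[m_0,\infty)$. The variety $V_B$ has no free indices of these colours, so their images form a set $I\subset\mathcal T$.

By Lemma 4(i) and (ii), the functions $\sum\pm1_{\Lambda_i}$ have uniformly bounded multiplier norms on the union of the free sets. Since $F$ has finite distortion, the same holds on $\bigcup_{i\in I}\Lambda_i$. By Lemma 4(iii), the antichains in $I$ have bounded size. Dilworth's theorem shows that $I$ is a finite union of chains, so its set of colours belongs to $\mathcal J$.

Thus $A\setminus B\in\mathcal J$, and by symmetry $B\setminus A\in\mathcal J$. The theorem follows from Theorem A(4). ∎
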